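# The Iyengar–Krause equivalence by dimension shifting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iyengar and Krause proved that tensoring with a dualizing complex is an equivalence from the homotopy category of projective modules to that of injective modules. We give a short proof from textbook homological algebra, which also covers the noncommutative version. It uses no compact objects, no Brown representability, and no derived or quotient categories. The quasi-inverse is explicit: apply $\operatorname{Hom}(D,-)$, take $d$ syzygies in the abelian category of complexes, and shift by $d$, where $d$ is the length of the dualizing complex $D$.

## 1. Introduction

### The theorem

Let $S$ be a left noetherian ring and $R$ a right noetherian ring. Modules are left modules unless stated otherwise. A *dualizing complex* is a bounded complex $D$ of $S$-$R$-bimodules such that:

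- **(D1)** each $D^i$ is injective over $S$ and over $R^{\rm op}$;
- **(D2)** the cohomology of $D$ is finitely generated over $S$ and over $R^{\rm op}$;
- **(D3)** the homothety maps $R\to\operatorname{Hom}_S(D,D)$ and $S\to\operatorname{Hom}_{R^{\rm op}}(D,D)$ are quasi-isomorphisms.

The main case is that of a commutative noetherian ring $R=S$. Fix integers $a$ and $d\ge 0$ with $D^i=0$ for $i\notin[a,a+d]$, and put

$$T=D\otimes_R-,\qquad U=\operatorname{Hom}_S(D,-).$$

Write $\mathbf K(\operatorname{Prj}R)$, $\mathbf K(\operatorname{Flat}R)$ and $\mathbf K(\operatorname{Inj}S)$ for the homotopy categories of unbounded complexes of projective, flat and injective modules, and $\Sigma$ for the shift. A *syzygy* $\Omega F$ of a complex $F$ is the kernel of a surjective chain map onto $F$ from a contractible complex of projective modules.

**Theorem.**

1. *The functor $T\colon\mathbf K(\operatorname{Prj}R)\to\mathbf K(\operatorname{Inj}S)$ is an equivalence of triangulated categories.*
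2. *The inclusion $\mathbf K(\operatorname{Prj}R)\to\mathbf K(\operatorname{Flat}R)$ has a right adjoint $q$, and $q\circ U$ is a quasi-inverse of $T$.*
3. *For every complex $F$ of flat modules and any choice of syzygies, $qF\cong\Sigma^d\Omega^dF$. Thus the quasi-inverse sends $I$ to $\Sigma^d\Omega^d\operatorname{Hom}_S(D,I)$.*

For commutative $R=S$, parts 1 and 2 are the main theorem of Iyengar and Krause [IK, Theorem I = Theorem 4.2]. Their noncommutative version [IK, 4.8] assumes in addition that $R$ is left coherent. That assumption is already known to be unnecessary; see [P].

### Earlier proofs

**By compact generation.** The proof in [IK] rests on the theorems of Jørgensen [J1] and Krause [K] that the two categories are compactly generated, and on their descriptions of the compact objects. Grothendieck duality then gives the equivalence on compact objects. The adjoint $q$ comes from Brown representability, and the projective dimension of flat modules is bounded by a theorem of Raynaud and Gruson. Neeman [N] generalized this approach and described $\mathbf K(\operatorname{Prj}R)$, for every ring, as a Verdier quotient of $\mathbf K(\operatorname{Flat}R)$.

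**By derived categories of the second kind.** The simplest earlier proof that I know is Positselski's [P, Theorem 4.5]; see also Efimov–Positselski [EP, §2.5]. It avoids compact objects and has two parts.

- The cones of the unit and counit of $(T,U)$ are shown to be absolutely acyclic. So $T$ and $U$ descend to an equivalence whose projective side is a Verdier quotient of $\mathbf K(\operatorname{Flat}R)$.
- That quotient is identified with $\mathbf K(\operatorname{Prj}R)$. This uses the finite projective dimension of flat modules and the semiorthogonality and resolution theorems for derived categories of the second kind.

Hosseini [H] gives a related argument using pure acyclic complexes and pure injective flat modules. For Gorenstein rings, Chen [C] obtains the equivalence through relative derived categories.

### What is new

The contribution is the proof, together with the formula in part 3. The proof removes the quotient category, and with it the comparison theorem between flat and projective complexes. They are replaced by one observation:

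> For a complex $F$ of flat modules, the sequence $0\to\Omega F\to C\to F\to0$ becomes degreewise split after tensoring with $D$. Since $C$ is contractible, $TF$ and $T\Sigma\Omega F$ are homotopy equivalent.

The complexes $F$ and $\Sigma\Omega F$ need not themselves be homotopy equivalent. Comparing them only after applying $T$ is what makes localization unnecessary. The adjoint $q$ is also no longer an ingredient: its existence follows formally from the equivalence.

The other steps use known ideas, and I prove them in full. Step 1 is the computation behind Sharp–Foxby equivalence [F, AF]. Step 2 is the boundedness argument of [EP, P], applied directly to Hom complexes. Step 3 is the argument of Foxby [F] and Jørgensen [J2], which here is a quick consequence of Step 2. Passing to a high syzygy and shifting back is familiar from maximal Cohen–Macaulay approximation [B], but to my knowledge it has not been used to prove this theorem.

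The methods of [N, EP, P] also apply in settings not considered here, such as coherent rings and schemes.

## 2. Conventions and standard facts

Complexes are graded cohomologically, and a module is a complex concentrated in degree $0$. We write $\operatorname{Hom}(X,Y)$ for the Hom complex and $[X,Y]$ for its zeroth cohomology, the group of homotopy classes of chain maps.

Signs follow the Koszul rule. The adjunction $\operatorname{Hom}_S(TX,Y)\cong\operatorname{Hom}_R(X,UY)$ has unit and counit

$$\eta_X\colon X\to UTX,\quad \eta(x)(y)=(-1)^{|x||y|}\,y\otimes x,$$

$$\varepsilon_Y\colon TUY\to Y,\quad \varepsilon(y\otimes g)=(-1)^{|y||g|}g(y).$$

We use the basic properties of resolutions, Ext and Tor, Baer's criterion, and the ideal criterion for flatness. Beyond these, the proof needs only the following textbook facts; see [W].

**(A)** Consider a morphism between double complexes with finitely many nonzero rows. If it is a quasi-isomorphism on every column, or on every row, then it is a quasi-isomorphism on total complexes. (Apply [W, 2.7.3] to the cone.)

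**(B)** If $J$ is a bounded complex of injective modules, then $\operatorname{Hom}(-,J)$ preserves quasi-isomorphisms. If $F$ is a bounded complex of flat modules, then so does $-\otimes F$. These are special cases of (A).

**(C)** A degreewise split exact sequence of complexes $0\to X\to Y\to Z\to0$ gives an exact triangle in the homotopy category. In particular, if $Y$ is contractible, then $Z$ is homotopy equivalent to $\Sigma X$.

## 3. Proof of the theorem

### Step 1. Modules

*Let $F$ be a flat $R$-module and $I$ an injective $S$-module. Then $TF$ consists of injective modules, $UI$ consists of flat modules, and $\eta_F$ and $\varepsilon_I$ are quasi-isomorphisms.*

**Proof.** For a finitely generated $S$-module $M$ and a finitely generated right $R$-module $N$, consider the natural maps

$$\operatorname{Hom}_S(M,D^i)\otimes_RF\longrightarrow\operatorname{Hom}_S(M,D^i\otimes_RF),\tag{1}$$

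$$N\otimes_R\operatorname{Hom}_S(D^i,I)\longrightarrow\operatorname{Hom}_S(\operatorname{Hom}_{R^{\rm op}}(N,D^i),I).\tag{2}$$

They are bijective for $M=S$ and $N=R$, hence in general by taking finite presentations. By (D1), the left side of (1) is exact in $M$, so $D^i\otimes_RF$ is injective by Baer's criterion. Likewise the right side of (2) is exact in $N$, so $\operatorname{Hom}_S(D^i,I)$ is flat.

By (D2), there are degreewise finitely generated projective resolutions $\mu\colon M\to D$ over $S$ and $\nu\colon N\to D$ over $R^{\rm op}$. By (D3) and (B), the maps

$$R\to\operatorname{Hom}_S(M,D),\ \ r\mapsto\mu r,\qquad S\to\operatorname{Hom}_{R^{\rm op}}(N,D),\ \ s\mapsto s\nu\tag{3}$$

are quasi-isomorphisms. Since $D$ is bounded, (1) and (2) give the isomorphisms of complexes in the squares

$$\begin{array}{ccc}
F&\xrightarrow{\ \eta_F\ }&\operatorname{Hom}_S(D,TF)\\
\downarrow&&\downarrow\\
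\operatorname{Hom}_S(M,D)\otimes_RF&\xrightarrow{\ \cong\ }&\operatorname{Hom}_S(M,TF)
\end{array}$$

and

$$\begin{array}{ccc}
N\otimes_RUI&\xrightarrow{\ \cong\ }&\operatorname{Hom}_S(\operatorname{Hom}_{R^{\rm op}}(N,D),I)\\
\downarrow&&\downarrow\\
D\otimes_RUI&\xrightarrow{\ \varepsilon_I\ }&I.
\end{array}$$

The vertical maps are induced by $\mu$, $\nu$ and (3), so they are quasi-isomorphisms by (B). The first square commutes because both routes send $x$ to $(m\mapsto\mu(m)\otimes x)$. The second commutes because both routes send $n\otimes g$ to $(-1)^{|n||g|}g(\nu(n))$. Hence $\eta_F$ and $\varepsilon_I$ are quasi-isomorphisms. ∎

As $D$ is bounded, we obtain exact functors $T\colon\mathbf K(\operatorname{Flat}R)\to\mathbf K(\operatorname{Inj}S)$ and $U\colon\mathbf K(\operatorname{Inj}S)\to\mathbf K(\operatorname{Flat}R)$.

### Step 2. Complexes

*Let $P$, $F$ and $I$ be arbitrary complexes of projective $R$-modules, flat $R$-modules and injective $S$-modules, respectively. Then*

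$$T\colon[P,F]\to[TP,TF]\ \text{ is bijective},\tag{4}$$

$$\varepsilon_I\colon TUI\to I\ \text{ is a homotopy equivalence}.\tag{5}$$

**Proof.** By adjunction, (4) follows if

$$\operatorname{Hom}_R(P,\eta_F)\colon\operatorname{Hom}_R(P,F)\to\operatorname{Hom}_R(P,UTF)$$

is a quasi-isomorphism. The target is the total complex of the double complex

$$E^{u,v}=\prod_n\operatorname{Hom}_R\bigl(P^n,(UT(F^{n+u}))^v\bigr).$$

Its horizontal differential comes from $P$ and $F$, and its vertical differential from the two copies of $D$. It vanishes for $|v|>d$.

Place the source in the row $v=0$. Our map is then a morphism of double complexes. On the $u$th column it is, up to the usual signs,

$$\prod_n\operatorname{Hom}_R(P^n,\eta_{F^{n+u}}).$$

This is a quasi-isomorphism by Step 1, because each $P^n$ is projective and products of abelian groups are exact. Now (A) gives (4).

For (5), let $J$ be any complex of injective $S$-modules. In the same way, $\operatorname{Hom}_S(\varepsilon_I,J)$ is the totalization of a morphism of double complexes concentrated in the rows $|v|\le d$. Its $u$th column is

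$$\prod_n\operatorname{Hom}_S(\varepsilon_{I^n},J^{n+u}),$$

which is a quasi-isomorphism by Step 1 and the injectivity of $J^{n+u}$. By (A), the map $[I,J]\to[TUI,J]$ is bijective. Both $I$ and $TUI$ lie in $\mathbf K(\operatorname{Inj}S)$, so Yoneda's lemma gives (5). ∎

### Step 3. Syzygies of flat modules

*In any projective resolution $P\to F$ of a flat $R$-module $F$, the $d$th syzygy is projective.*

**Proof.** Let $F=F_0,F_1,F_2,\dots$ be the syzygies. They are all flat. Put $G=F_{d+1}$. Since $F$ is flat, each map $D^i\otimes_RP\to D^i\otimes_RF$ is a quasi-isomorphism, and by (A) so is $TP\to TF$. By (4) and (B),

$$\operatorname{Ext}^1_R(F_d,G)\cong[P,\Sigma^{d+1}G]\cong[TP,\Sigma^{d+1}TG]\cong[TF,\Sigma^{d+1}TG].$$

The last group is zero, since $TF$ lives in degrees $\ge a$ and $\Sigma^{d+1}TG$ in degrees $<a$. So $0\to G\to P^{-d}\to F_d\to0$ splits. ∎

### Step 4. Syzygies of flat complexes

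*Let $F$ be a complex of flat $R$-modules. Then $\Omega^dF$ is a complex of projective modules, and*

$$TF\cong T(\Sigma^d\Omega^dF)\quad\text{in }\mathbf K(\operatorname{Inj}S).\tag{6}$$

**Proof.** To see that syzygies exist, choose surjections $p\colon Q^n\to F^n$ from projective modules. The complex $C$ with $C^n=Q^n\oplus Q^{n-1}$ and $\partial(x,y)=(0,x)$ is contractible, and $(x,y)\mapsto p(x)+\partial p(y)$ is a surjective chain map $C\to F$.

Now let $0\to\Omega F\to C\to F\to0$ define any syzygy of $F$. Each $(\Omega F)^n$ is a first syzygy of the module $F^n$, so it is flat. The sequence

$$0\to T\Omega F\to TC\to TF\to0$$

is exact because the terms of $F$ are flat. It is degreewise split because the terms of $T\Omega F$ are injective. Its middle term is contractible. By (C),

$$TF\cong\Sigma T\Omega F\cong T\Sigma\Omega F.$$

Iterating gives (6). Finally, $(\Omega^dF)^n$ is a $d$th syzygy of $F^n$, so it is projective by Step 3. ∎

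### Conclusion

By (4), the exact functor $T\colon\mathbf K(\operatorname{Prj}R)\to\mathbf K(\operatorname{Inj}S)$ is fully faithful. It is essentially surjective because (5) and (6) give

$$I\cong TUI\cong T(\Sigma^d\Omega^dUI).$$

This proves part 1.

Let $V$ be a quasi-inverse, and define $q=V\circ T$ on $\mathbf K(\operatorname{Flat}R)$. By (4), there are bijections

$$[P,qF]\cong[TP,TF]\cong[P,F],$$

natural in $P\in\mathbf K(\operatorname{Prj}R)$ and $F\in\mathbf K(\operatorname{Flat}R)$. So $q$ is right adjoint to the inclusion. By (5), $qU=VTU\cong V$ as functors, which proves part 2. Applying $V$ to (6) proves part 3. ∎

## 4. Two consequences of the explicit inverse

This section is not needed for the theorem. It shows that the formula also shortens the proofs of other results in [IK].

**Corollary 1.** *If a complex $F$ of flat modules lives in degrees $[r,s]$, where $r$ or $s$ may be infinite, then $qF$ is isomorphic to a complex of projectives living in degrees $[r-d,s]$. Consequently $T$ restricts to equivalences*

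$$\mathbf K^*(\operatorname{Prj}R)\simeq\mathbf K^*(\operatorname{Inj}S),\qquad *\in\{+,-,\mathrm b\},$$

*between the categories of bounded below, bounded above, and bounded complexes.*

**Proof.** In Step 4, take $Q^n=0$ whenever $F^n=0$. Then $\Omega F$ lives in degrees $[r,s+1]$, so $\Sigma^d\Omega^dF$ lives in degrees $[r-d,s]$. The functors $T$ and $U$ preserve each boundedness condition because $D$ is bounded. ∎

In [IK, Theorem 2.7], the corresponding lower bound for $qF$ is obtained from a tower of resolutions and a homotopy limit.

A complex $A$ of projective modules is *totally acyclic* if it is acyclic and $\operatorname{Hom}_R(A,Q)$ is acyclic for every projective module $Q$. Following [IK, §8], a complex with K-projective resolution $X$ has *finite G-projective dimension* if there is an exact sequence $0\to B\to A\to X\to0$ of complexes of projectives with $A$ totally acyclic and $B$ bounded below. By (C) and the mapping cone sequence, this holds if and only if some morphism $f\colon X\to Y$ with $Y\in\mathbf K^+(\operatorname{Prj}R)$ has a totally acyclic cone.

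**Corollary 2** ([IK, Theorem III]; compare [CFH]). *A complex $X$ of $R$-modules has finite G-projective dimension if and only if the cohomology of $D\otimes_R^{\mathbf L}X$ is bounded below and the canonical morphism*

$$\gamma\colon X\to\mathbf R\!\operatorname{Hom}_S(D,D\otimes_R^{\mathbf L}X)$$

*is an isomorphism in the derived category.*

**Proof.** For a complex $A$ of projectives, Corollary 1 gives

$$[A,\mathbf K^{\rm b}(\operatorname{Prj}R)]=0\iff[TA,\mathbf K^{\rm b}(\operatorname{Inj}S)]=0\iff TA\text{ is acyclic}.$$

Hence $A$ is totally acyclic if and only if both $A$ and $TA$ are acyclic.

We may assume that $X$ is a K-projective complex of projectives, so that $TX=D\otimes^{\mathbf L}_RX$. Then $X$ has finite G-projective dimension if and only if there is a morphism $f\colon X\to Y$, with $Y\in\mathbf K^+(\operatorname{Prj}R)$, such that both $f$ and $Tf$ are quasi-isomorphisms.

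By the theorem and Corollary 1, an $f$ for which $Tf$ is a quasi-isomorphism exists exactly when $TX$ has a bounded below injective resolution. That is the case exactly when the cohomology of $TX$ is bounded below.

For any such $f$, the morphism $\gamma$ is represented by $UTf\circ\eta_X=\eta_Y\circ f$. The map $\eta_Y$ is a quasi-isomorphism, by the proof of Step 2 with $P=R$. So $\gamma$ is an isomorphism if and only if $f$ is a quasi-isomorphism. ∎
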